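\documentclass[prd,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Black holes in prescribed $f(R)$ gravity and nonlinear electrodynamics:\\ existence, radial stability and thermodynamic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct black holes in $f(R)$ gravity coupled to nonlinear electrodynamics with both Lagrangians fixed in advance. For every strictly convex $f(R)$ with an Einstein limit and every increasing, strictly concave $\cL(F)$ with a Maxwell limit, we prove that asymptotically flat magnetic black holes with nonconstant Ricci scalar exist for every nonzero charge and every entropy above an algebraic threshold. The threshold is exact at large charge. The solutions have no growing spherical modes and obey the first law. Their topological number is $W=0$ at large charge. If $R/f_R$ is bounded and $\cL$ grows like $F^\gamma$ with $\gamma<1$, then at small charge $W=-1$ for $\gamma<(1+\sqrt3)/4$ and $W=0$ for $\gamma>(1+\sqrt3)/4$.
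\end{abstract}

\maketitle

\section{Introduction}

Curvature corrections to General Relativity (GR) are studied as models of inflation and of the late acceleration of the universe. In $f(R)$ gravity they amount to one extra scalar field, the scalaron \cite{Starobinsky,Sotiriou}. This field is sourced by the trace of the energy-momentum tensor. The trace vanishes for the Maxwell field, but not for Born--Infeld electrodynamics \cite{BI} and its relatives. The charged black holes (BHs) of these theories therefore cease to be solutions once a term such as $\alpha R^2$ is added, and one must ask what replaces them.

Exact solutions with nonconstant $R$ have mostly been found by reconstruction: part of the solution is chosen, and $f$ or the electromagnetic Lagrangian $\cL$ is computed from it \cite{HL,Rodrigues,Amirabi,NO}. Hollenstein and Lobo \cite{HL} pointed out how hard it is to obtain a Maxwell limit in this way for a given $f$. Shi and Yang \cite{SY} developed a scheme in which $f_R$ is a power of the radius. They found two BHs for $f\propto\ln R$ and assigned to both the thermodynamic topological number $W=-1$. These BHs are not asymptotically flat and have $f_{RR}<0$. Their $\cL$ has no Maxwell limit and contains the charge and the horizon scale, so changing the BH changes the theory.

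For a fixed theory, the closest results we know concern Born--Infeld BHs in scalar-tensor gravity with a massless \cite{SYT} or massive \cite{GSYT} scalar. Those solutions were found numerically, and Ref.~\cite{SYT} showed that a massless scalar prevents a degenerate horizon. General theorems on causal electrodynamics are available in GR \cite{RT,GFV}, but the radial equations of $f(R)$ gravity contain extra terms whose signs the causality inequalities do not control \cite{GFV}. Topological numbers have been computed for particular solutions, see for example \cite{HP,Liang}.

In this paper we treat all $f$ and $\cL$ that have the usual weak-field limits and obey $f_{RR}>0$, $\cL_F>0$ and $\cL_{FF}<0$. No coupling is assumed small. Each such theory is shown to have a family of asymptotically flat, radially stable BHs with independent mass and charge. We then find how $W$ depends on the charge and on the strong-field growth of $\cL$. The description of static solutions as critical points of the mass is due to \cite{NWP,HS,SW}, and the link between its second variation and radial pulsations to \cite{BHS}. Our contribution is to prove that the minimum over monotone profiles is attained, that it solves the unconstrained equations with a regular horizon, and to analyse the resulting family.

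Section \ref{s2} gives the equations of motion. In Sec.~\ref{s3} we construct the BHs. Section \ref{s4} treats the energy conditions and stability, and Sec.~\ref{s5} the thermodynamic topology. We conclude in Sec.~\ref{s6}.

\section{The equations of motion in $f(R)$ gravity}
\label{s2}

In units $G=c=1$ the action is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,[f(R)-\cL(F)],\qquad F=F_{\mu\nu}F^{\mu\nu}.
\end{equation}
We assume throughout that $f$ and $\cL$ are smooth on $[0,\infty)$ and satisfy
\begin{align}
&f(0)=0,\quad f_R(0)=1,\quad f_{RR}>0, \label{Hf}\\
&\cL(0)=0,\quad \cL_F(0)=1,\quad \cL_F>0,\quad \cL_{FF}<0\ \text{ for }F>0 .\label{HL}
\end{align}
Condition \eqref{Hf} covers $R+\alpha R^2$ with $\alpha>0$, and any higher powers with positive coefficients may be added. The inequalities $\cL_F>0$ and $\cL_{FF}\le0$ are necessary for causal propagation \cite{SPL}. Condition \eqref{HL} covers the Born--Infeld, logarithmic and exponential models.

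We use the standard Einstein-frame variables \cite{Maeda,Sotiriou}
\begin{equation}
\psi=\ln f_R\in[0,\psi_\infty),\qquad U(\psi)=Rf_R-f,\qquad \tilde g_{\mu\nu}=e^\psi g_{\mu\nu},
\end{equation}
where $\psi_\infty\le\infty$ and $U_\psi=Re^\psi$. Because $f_{RR}>0$, the theory is equivalent to the one with Lagrangian $\tilde R-\frac32(\tilde\nabla\psi)^2-e^{-2\psi}(U+\cL)$. We write
\begin{equation}
ds^2=e^{-\psi}\Big(-N\sigma^2dt^2+\frac{d\rho^2}{N}+\rho^2d\Omega^2\Big),\qquad A=Q\cos\theta\,d\varphi,\qquad Q\ne0 .\label{metric}
\end{equation}
The gauge field equation then holds identically. The area radius is $r=\rho e^{-\psi/2}$, and $F=2Q^2e^{2\psi}/\rho^4$. The theory enters only through
\begin{equation}
V(\rho,\psi)=e^{-2\psi}\Big[U(\psi)+\cL\Big(\frac{2Q^2e^{2\psi}}{\rho^4}\Big)\Big],\qquad K(\rho,\psi)=1-\tfrac12\rho^2V .
\end{equation}

Let a prime denote $d/d\rho$, and put $p=-\rho\psi'$ and $Z=\rho N\sigma$. The $tt$ and $\rho\rho$ Einstein equations and the scalar equation $3\tilde\Box\psi=V_\psi$ become
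\begin{equation}
\rho\sigma'=\tfrac34p^2\sigma,\qquad Z'=\sigma K,\qquad (Zp)'=\tfrac23\sigma K_\psi .\label{eom}
\end{equation}
The angular equation follows from the Bianchi identity. The last two equations can also be written as
\begin{equation}
(\rho N)'=K-\tfrac34Np^2,\qquad \rho Np'=\tfrac23K_\psi-Kp .\label{eom2}
\end{equation}

Differentiation gives $V_\psi=e^{-2\psi}[2f-Rf_R-2(\cL-F\cL_F)]$. From \eqref{Hf} and \eqref{HL} we obtain
\begin{gather}
K<1,\qquad V_\rho<0,\qquad \partial_\psi(e^{2\psi}V)>0,\label{P1}\\
V_\psi(\rho,0)<0,\qquad V_{\psi\rho}=-\frac8\rho\,e^{-2\psi}F^2\cL_{FF}>0 .\label{P2}
\end{gather}

By a BH we mean a smooth solution on $[a,\infty)$ with $\sigma>0$, $N(a)=0$, $N'(a)>0$ and $N>0$ for $\rho>a$, such that $N,\sigma\to1$ and $\psi\to0$ at infinity. A subscript $+$ marks horizon values. The Wald entropy \cite{Wald} and the Hawking temperature are
\begin{equation}
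S=\pi r_+^2f_R(R_+)=\pi a^2,\qquad T=\frac{\sigma_+K_+}{4\pi a}.\label{ST}
\end{equation}
The gauge \eqref{metric} excludes no static, spherical, asymptotically flat exterior. Along a radial null geodesic of $\tilde g$ with affine parameter $z$ one has $\rho_{zz}=-\frac34\rho\psi_z^2\le0$, and $\rho\to\infty$ then forces $\rho_z>0$.

\section{New black hole solutions}
\label{s3}

Call a radius $\rho$ \emph{admissible} if $K(\rho,0)>0$, or if $K(\rho,\cdot)$ has a zero and $K_\psi>0$ at its smallest zero. Let $a_*(Q)$ be the supremum of the radii that are not admissible, with $a_*=0$ if there are none. No differential equation has to be solved to find $a_*$.

Let $a_E$ be the largest zero of $K(\rho,0)$, again $0$ if there is none. This is the radius at which the branch of large BHs ends in GR with the same $\cL$. Since $\cL<F$, we have $a_*\le a_E<|Q|$. If $a_E>0$, then $K_\psi(a_E,0)>0$ makes all nearby radii admissible, so $a_*<a_E$.

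\begin{theorem}\label{T1}
Assume \eqref{Hf} and \eqref{HL}. For every $Q\neq0$ and every $a>a_*(Q)$ there is a BH with charge $Q$ and entropy $\pi a^2$. It has $R>0$ and $dR/dr<0$ for all $r\ge r_+$, and
\begin{equation}
-g_{tt},\ g^{rr}=1-\frac{2M}r+\frac{Q^2}{r^2}+O(r^{-6}),\qquad R=O(r^{-8}).\label{asym}
\end{equation}
Its mass is the minimum in \eqref{min} below, and it is smaller than the GR value:
\begin{equation}
M<\frac a2+\frac14\int_a^\infty\rho^2\cL(2Q^2/\rho^4)\,d\rho .\label{massbound}
\end{equation}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Minimizing the mass}

Fix $a>0$. A \emph{trial pair} $(b,\psi)$ consists of a radius $b\ge a$ and a nonincreasing, locally absolutely continuous function $\psi:(b,\infty)\to[0,\psi_\infty)$ with $\psi(\infty)=0$, for which
\begin{equation}
\sigma(\rho)=\exp\Big(-\frac34\int_\rho^\infty p^2\,\frac{dx}x\Big)
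\end{equation}
is positive when $\rho>b$. We allow $\sigma\to0$ and $\psi\to\psi_\infty$ as $\rho\to b$, and write $\psi_+=\psi(b^+)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\psi(\rho_1)-\psi(\rho_2)\le\Big[\frac43\ln\frac{\sigma(\rho_2)}{\sigma(\rho_1)}\,\ln\frac{\rho_2}{\rho_1}\Big]^{1/2},\qquad \rho_1<\rho_2 .\label{CS}
\end{equation}
With $Z(\rho)=\int_b^\rho\sigma K\,dx$, the first two equations in \eqref{eom} hold. The mass $\cM$ of the pair is defined by
\begin{equation}
2\cM[b,\psi]=\lim_{\rho\to\infty}(\rho-Z)=b+\int_b^\infty(1-\sigma K)\,d\rho ,\label{mass}
\end{equation}
where the integrand is at least $1-\sigma\ge0$. The pair $(a,0)$ has finite mass. We consider only pairs of finite mass and set
\begin{equation}
M(a,Q)=\inf\cM[b,\psi].\label{min}
\end{equation}
This function is nondecreasing in $a$. Restricting a profile to $(\rho,\infty)$ gives
\begin{equation}
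2\cM[\rho,\psi]=2\cM[b,\psi]+Z(\rho).\label{shift}
\end{equation}
Moving $b$ to the last point where $Z$ takes its minimum therefore does not raise the mass, and it makes $Z>0$ on $(b,\infty)$. We call such a pair \emph{reduced}.

\begin{lemma}\label{L1}
Let $(b,\psi)$ be reduced and $0\le\ell<\psi_+$. If $K(b,\ell)\ge K(b,y)$ for all $y\in[\ell,\psi_+)$, then $\hat\psi=\min(\psi,\ell)$ has strictly smaller mass.
\end{lemma}

\pf For $y>\ell$, the difference $V(\rho,y)-V(\rho,\ell)$ increases strictly with $\rho$ by \eqref{P2}. Hence $K(\rho,\hat\psi)\ge K(\rho,\psi)$, strictly where $\psi>\ell$. The ratio $h=\hat\sigma/\sigma\ge1$ is nonincreasing, and $0<hZ\le Z/\sigma\le\rho-b$. So there is $d>0$ such that, for large $\rho$ and small $\epsilon$,
\[
\int_{b+\epsilon}^\rho\hat\sigma K(x,\hat\psi)\,dx-d\ \ge\int_{b+\epsilon}^\rho h\,dZ=\big[hZ\big]_{b+\epsilon}^\rho-\int_{b+\epsilon}^\rho Z\,dh\ \ge\ Z(\rho)-\epsilon .
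\]
Thus $\hat Z\ge Z+d$ at large $\rho$, and \eqref{mass} gives the claim. \done

\begin{lemma}\label{L2}
For every $a>0$ the infimum \eqref{min} is attained by a reduced pair.
\end{lemma}

\pf Take a reduced minimizing sequence $(b_n,\psi_n)$ with $2\cM\le D$. If $\psi_\infty<\infty$, then $2f-Rf_R\to\infty$ as $R\to\infty$. In that case there is $\ell<\psi_\infty$ with $K_\psi<0$ for $\psi\ge\ell$ and $\rho\ge a$, and by Lemma \ref{L1} we may assume $\psi_n\le\ell$.

Set $\sigma_n=0$ on $[0,b_n]$. Since $\sigma_n$ is nondecreasing, \eqref{mass} gives $\rho(1-\sigma_n)\le D$. Hence $-\ln\sigma_n\le2D/\rho$ for $\rho\ge2D$. Summing \eqref{CS} over the intervals $[e^j\rho,e^{j+1}\rho]$ yields
\begin{equation}
\psi_n(\rho)\le5\sqrt{D/\rho},\qquad \rho\ge2D .\label{tail}
\end{equation}
By Helly's theorem, a subsequence of $\sigma_n$ converges pointwise to some $\bar\sigma$ with $\bar\sigma(\infty)=1$. Let $b=\inf\{\rho:\bar\sigma>0\}\ge a$. For each $\rho>b$ the $p_n$ are eventually bounded in $L^2((\rho,\infty),dx/x)$. Along a further subsequence they converge weakly, and $\psi_n$ converges locally uniformly to a trial profile $\psi$ on $(b,\infty)$.

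Let $\sigma$ belong to $\psi$. Weak lower semicontinuity of the $L^2$ norm on each interval shows that $\vartheta=\bar\sigma/\sigma$ is nondecreasing. Its limit is $1$, so $d\vartheta$, with an atom $\vartheta(b^+)$ at $b$, is a probability measure on $[b,\infty)$. Tonelli's theorem and Fatou's lemma give
\[
\int2\cM[b',\psi]\,d\vartheta(b')=b+\int_b^\infty\big(1-\bar\sigma K(\rho,\psi)\big)d\rho\le2M(a,Q).
\]
Hence some $(b',\psi)$ is a minimizer, and we reduce it. \done

\begin{lemma}\label{L3}
If $(b,\psi)$ is a reduced minimizer and $\sup_yK(b,y)>0$, then $\psi_+<\psi_\infty$.
\end{lemma}

\pf For $\psi_\infty<\infty$ this follows from Lemma \ref{L1}, with $\ell$ as in the previous proof. Suppose that $\psi_+=\infty$, and denote the supremum by $3k$. By Lemma \ref{L1} it is not attained, so $K(b,\ell)\ge2k$ for arbitrarily large $\ell$. By \eqref{P1},
\[
1-K(\rho,y)\le(\rho/b)^2e^{2(\ell-y)}(1-2k),\qquad\rho\ge b,\quad y\le\ell .
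\]
Thus $K\ge k$ on the rectangle $[b,b+\epsilon]\times[\ell-\epsilon,\ell]$, with $\epsilon>0$ independent of $\ell$.

Suppose $(b+\delta,\psi(b+\delta))$ lies in this rectangle, and put $\eta=1-k/2$. Compare $\psi$ with the profile that is constant on $(b,b+\delta]$ and equal to $\psi$ beyond. Minimality gives the first inequality in
\[
k\delta\,\sigma(b+\delta)\le\int_b^{b+\delta}\sigma K\,d\rho\le\delta\,\sigma(b+\eta\delta)+\tfrac k2\delta\,\sigma(b+\delta),
\]
and the second uses $K<1$ and the monotonicity of $\sigma$. So $\sigma(b+\eta\delta)\ge\frac k2\sigma(b+\delta)$. By \eqref{CS}, $\psi(b+\eta\delta)-\psi(b+\delta)\le C\sqrt\delta$, where $C$ depends only on $k$ and $b$.

Now choose $\delta$ with $\psi(b+\delta)=\ell-\epsilon$. As $\ell\to\infty$ we have $\delta\to0$, so we can arrange $\delta\le\epsilon$ and $C\sqrt\delta/(1-\sqrt\eta)\le\epsilon$. The estimate can then be applied to $\delta,\eta\delta,\eta^2\delta,\dots$ without leaving the rectangle. It gives $\psi_+\le\ell$, a contradiction. \done

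\subsection{The minimizer is a black hole}

Let $a>a_*$ and let $(b,\psi)$ be a reduced minimizer. The radius $b$ is admissible, so Lemma \ref{L3} gives $\psi_+<\psi_\infty$.

\emph{Step 1: the first variation.} Replace $p$ by $p+\epsilon q$. Here $q$ is bounded, has compact support in $(b,\infty)$, and satisfies $p+\epsilon q\ge0$ for small $\epsilon>0$. The first-order changes of $\psi$ and $\ln\sigma$ are $\int_\rho^\infty q\,dx/x$ and $-\frac32\int_\rho^\infty pq\,dx/x$. Exchanging the order of integration, we find
\[
0\le\frac{d(2\cM)}{d\epsilon}\Big|_{0}=\int_b^\infty\Big(\frac32Zp-\Lambda\Big)q\,\frac{d\rho}\rho,\qquad \Lambda(\rho)=\int_b^\rho\sigma K_\psi\,dx .
\]
Thus $\frac32Zp\ge\Lambda$ almost everywhere, with equality where $p>0$. Equivalently,
\begin{equation}
\tfrac32Zp=\max(\Lambda,0).\label{EL}
\end{equation}

\emph{Step 2: the horizon is nondegenerate.} Since $Z>0$, we have $K_+=K(b,\psi_+)\ge0$. Lemma \ref{L1} implies $K(b,y)<K_+$ for $y<\psi_+$. Suppose $K_+=0$. Then $\psi_+$ is the smallest zero of $K(b,\cdot)$ and $K(b,0)\le0$, so admissibility gives $K_\psi(b,\psi_+)>0$. By \eqref{EL}, $p\to\infty$ as $\rho\to b$. The derivative of $K$ along the profile, $K_\rho-pK_\psi/\rho$, then tends to $-\infty$. This makes $K$, and hence $Z$, negative just outside $b$, which is impossible. Therefore $K_+>0$.

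The remaining steps use only minimality, $\psi_+<\psi_\infty$ and $K_+>0$.

\emph{Step 3: the monotonicity constraint is inactive.} Suppose $\Lambda<0$ on a maximal interval $(\rho_1,\rho_2)$. There $\psi$ is constant, and $\Lambda'=-\frac12\sigma\rho^2V_\psi$. Since $\Lambda(\rho_1)=0$, we have $V_\psi>0$ at points arbitrarily close to $\rho_1$, and by \eqref{P2} on the whole interval. So $\Lambda$ keeps decreasing, $\rho_2=\infty$, and the constant value of $\psi$ is $0$. This contradicts $V_\psi(\rho,0)<0$. Hence $\Lambda\ge0$, and \eqref{EL} is the third equation in \eqref{eom}.

\emph{Step 4: regularity and strict monotonicity.} We now have
\[
p(\rho)=\frac23\,\frac{\int_0^1(\sigma K_\psi)(b+s(\rho-b))\,ds}{\int_0^1(\sigma K)(b+s(\rho-b))\,ds}.
\]
So $p$ is continuous up to $b$, with $p(b)=2K_\psi/3K$, and therefore $\sigma_+>0$. If $\psi$ and $\sigma$ are $C^j$ on $[b,\infty)$, so is $p$, and then $\psi$ and $\sigma$ are $C^{j+1}$. The solution is thus smooth, and $N=Z/\rho\sigma$ has $N'(b)=K_+/b>0$.

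Suppose $p$ vanishes at some $\rho_1\ge b$. Then $\Lambda=\Lambda'=0$ there. For $\rho_1>b$ this holds because $\Lambda\ge0$, and for $\rho_1=b$ by the formula for $p(b)$. But then $\Lambda''=-\frac12\sigma\rho^2V_{\psi\rho}<0$ at $\rho_1$, contrary to $\Lambda\ge0$. So $p>0$ on $[b,\infty)$. It follows that $r$ increases with $\rho$, that $R>0$, and that $dR/dr<0$. In particular $\psi=0$ is not a minimizer, which proves \eqref{massbound}.

\emph{Step 5: the horizon lies at $a$.} If $b>a$, extend $\psi$ inward by the constant $\psi_+$ over a short interval. Since $\sigma_+K_+>0$, this lowers \eqref{mass}. Hence $b=a$.

\emph{Step 6: asymptotics.} The mass is finite and $U$ decreases along the profile, so $\rho^2U\to0$ and $K,N\to1$. At large $\rho$ the scalar equation gives, for some $c,C>0$,
\[
N\psi''+\frac{N+K}\rho\,\psi'=\frac13V_\psi\ge c\psi-C\rho^{-8}.
\]
Fix a large $\rho_1$ and then a large $C_1$. The function $\psi-C_1\rho^{-8}$ is negative at $\rho_1$, tends to zero at infinity, and by this inequality has no positive maximum. So $\psi=O(\rho^{-8})$ and $K_\psi=O(\rho^{-6})$.

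It follows that $Zp$ has a limit. The limit is zero, since otherwise $\psi$ would decay like $1/\rho$. Therefore $p=O(\rho^{-6})$, $\sigma=1+O(\rho^{-12})$, and
\[
Z=\rho-2M+\int_\rho^\infty(1-\sigma K)\,dx=\rho-2M+\frac{Q^2}\rho+O(\rho^{-5}).
\]
As $-g_{tt}=e^{-\psi}N\sigma^2$ and $g^{rr}=N(1+p/2)^2$, we obtain \eqref{asym}. This proves Theorem \ref{T1}. \done

\subsection{The threshold is exact at large charge}

\begin{theorem}\label{T2}
Assume \eqref{Hf} and \eqref{HL}. For all sufficiently large $|Q|$, a BH with entropy $\pi a^2$, whether monotone or not, exists if and only if $a>a_*(Q)$. Moreover $a_*/|Q|\to1$ as $|Q|\to\infty$.
\end{theorem}

\pf Every BH has $0\le N<1$ by \eqref{eom2}. Choose $y>0$ so small that $e^{-2\psi}U$ has a positive second derivative on $[0,2y]$, and let $V_0>0$ be its minimum on $[y,2y]$. Where $\psi\in[y,2y]$ and $\rho^2V_0\ge4$, Eq.~\eqref{eom2} gives $\rho N'\le-\frac14\rho^2V_0-\frac34N\rho^2\psi'^2$. Hence
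\[
(\sqrt N)'\le-\tfrac14\sqrt{3V_0}\,\rho\,|\psi'| .
\]
Beyond a radius $\rho_1$ independent of $Q$, a passage of $\psi$ across $[y,2y]$ would lower $\sqrt N$ by more than $1$. Since $\psi\to0$, we conclude that $\psi<2y$ for $\rho\ge\max(a,\rho_1)$.

Put $B=|Q|/\rho^2$ and $w(B)=\min_{0\le\psi\le2y}V$. For small $B$ we have $V=e^{-2\psi}U+2B^2+O(B^4)$, which is strictly convex on $[0,2y]$ with its minimum at $\psi=O(B^4)$. So $w=2B^2+O(B^4)$ and $dw/dB=4B+O(B^3)$, and $w/B$ is increasing.

For large $|Q|$ the function $K^*(\rho)=\max_{\psi\le2y}K=1-|Q|w/2B$ is therefore strictly increasing on $\rho\ge|Q|/4>\rho_1$. Also $K^*(|Q|x)\to1-x^{-2}$ uniformly for $x\ge1/4$. Its zero $a_e$ thus satisfies $a_e/|Q|\to1$. For $\rho>a_e$, the function $K(\rho,\cdot)$ is concave on $[0,2y]$ with a positive maximum, so $\rho$ is admissible. Hence $a_*\le a_e$.

A BH with $|Q|/4\le a\le a_e$ would have $K_+\le K^*(a)\le0$. A BH with $a<|Q|/4$ would have
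\[
0<a_eN(a_e)\le\frac{|Q|}4+\int_{|Q|/4}^{a_e}K^*d\rho=(-2+o(1))|Q| .
\]
Both cases are impossible. By Theorem \ref{T1} it follows that $a_*=a_e$. \done

\section{Energy conditions and radial stability}
\label{s4}

Write the Einstein tensor of $\tilde g$ as $\mathrm{diag}(-\varepsilon,p_{\rm r},p_{\rm t},p_{\rm t})$. Then
\begin{equation}
\varepsilon=\tfrac34N\psi'^2+\tfrac12V,\qquad p_{\rm r}=\tfrac34N\psi'^2-\tfrac12V,\qquad p_{\rm t}=-\varepsilon+e^{-2\psi}F\cL_F .
\end{equation}
Since $0<F\cL_F<\cL$, the null, weak and dominant energy conditions hold on and outside the horizon. They also hold for the electromagnetic field alone, in either frame. We make no claim about the Einstein tensor of $g$, which is the effective source examined in \cite{SY}.

\begin{theorem}\label{T3}
The BHs of Theorem \ref{T1} have no exponentially growing spherical modes of finite energy.
\end{theorem}

\pf Spherical perturbations of the gauge field are constant shifts of the charges, so they vanish for a growing mode. When the fields in \eqref{metric} depend on $t$, the equation $Z'=\sigma K$ is unchanged. The $t\rho$ equation and the scalar equation read
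\[
\partial_tN=\tfrac32Np\,\partial_t\psi,\qquad
\frac1\sigma\,\partial_t\Big(\frac{\rho^2\partial_t\psi}{N\sigma}\Big)+\rho Np'+Kp-\tfrac23K_\psi=0 .
\]
For $\delta\psi=u(\rho)e^{-i\omega t}$ with $\omega\neq0$, the first equation gives $\delta N=\frac32Np\,\delta\psi$. With \eqref{eom2}, the second becomes
\begin{equation}
-(\rho Zu')'+\sigma Pu=\omega^2\frac{\rho^2}{N\sigma}\,u,\qquad P=2K_\psi p-\tfrac32Kp^2-\tfrac23K_{\psi\psi}.\label{puls}
\end{equation}

Let $u$ be real and smooth, with compact support in $(a,\infty)$. Since $p>0$, the pair $(a,\psi+\epsilon u)$ is a trial pair for small $\epsilon$ of either sign. For this pair $\ln\sigma$ changes by $\epsilon A_1-\epsilon^2A_2$, where $A_1=\frac32\int_\rho^\infty pu'dx$ and $A_2=\frac34\int_\rho^\infty xu'^2dx$. The coefficient of $\epsilon^2$ in $2\cM$ is
\[
J=\int_a^\infty\sigma\big(KA_2-\tfrac12KA_1^2-K_\psi A_1u-\tfrac12K_{\psi\psi}u^2\big)d\rho\ge0 .
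\]
Because $\sigma K=Z'$, the first term integrates to $\frac34\int\rho Zu'^2d\rho$. The function $H=A_1+\frac32pu$ satisfies $ZH'=\sigma(K_\psi-\frac32Kp)u$, so
\[
\sigma\big(\tfrac12KA_1^2+K_\psi A_1u\big)=\tfrac12(ZH^2)'+\sigma\big(\tfrac98Kp^2-\tfrac32K_\psi p\big)u^2 .
\]
The total derivative integrates to zero, which leaves
\begin{equation}
J=\frac34\int_a^\infty\big(\rho Zu'^2+\sigma Pu^2\big)d\rho\ge0 .\label{second}
\end{equation}
In the tortoise coordinate $\int d\rho/N\sigma$, Eq.~\eqref{puls} is a Schr\"odinger equation for $\rho u$ on the real line with a bounded potential. By \eqref{second} its self-adjoint operator is nonnegative, so $\omega^2\ge0$. \done

\section{Thermodynamic topology of the black holes}
\label{s5}

Let $a_0(Q)\ge0$ be the smallest number such that, for all $a>a_0$, every reduced minimizer is a BH with $b=a$. We have shown that $a_0\le a_*$, with equality at large charge. On this branch $M$ increases strictly with $a$, since otherwise some minimizer would have $b>a$. If several minimizers exist, the statements below hold for each of them.

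\subsection{The first law}

Put $x=\rho/a$, $X=a^2$ and $Y=Q^2/a^2$. In the variable $x$ the set of trial pairs does not depend on $a$ or $Q$, and
\[
\frac{2\cM}a=\frac ba+\int_{b/a}^\infty\Big\{1-\sigma+\frac12\sigma x^2e^{-2\psi}\Big[XU+X\cL\Big(\frac{2e^{2\psi}}{x^4}\frac YX\Big)\Big]\Big\}dx .
\]
Since $\cL$ is concave, so is $X\cL(\mathrm{const}\cdot Y/X)$ as a function of $(X,Y)$. Taking the infimum, we see that $M/a$ is a concave function of $(a^2,Q^2/a^2)$.

In particular, $M$ is locally Lipschitz and differentiable almost everywhere. As $M\ge a/2$, the branch contains BHs of every mass above $\lim_{a\to a_0}M$. At fixed $Q$, the function $M-Ca^2$ is concave on any compact interval of $(0,\infty)$ for a suitable $C$. So the one-sided derivatives $\partial_a^\pm M$ exist.

Now take a minimizer and extend it inward by a constant. As the inner radius and the charge vary, its mass \eqref{mass} is a $C^1$ upper bound for $M$, with equality at the given point. Differentiating this bound gives
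\begin{equation}
\partial_a^+M\le2\pi aT\le\partial_a^-M ,\label{onesided}
\end{equation}
and, wherever $M$ is differentiable, the first law
\begin{equation}
dM=T\,dS+\Psi\,dQ,\qquad \Psi=Q\int_a^\infty\frac{\sigma\cL_F}{\rho^2}\,d\rho .
\end{equation}
The functions $f$ and $\cL$ stay fixed in this variation.

\subsection{The topological number}

Wei, Liu and Mann \cite{WLM} attach to the off-shell free energy $\mathcal F=M-S/\tau$ the vector field
\begin{equation}
\phi=(\partial_a\mathcal F,\,-\cot\Theta\csc\Theta),\qquad \partial_a\mathcal F=2\pi a\,(T-1/\tau).
\end{equation}
The topological number $W$ is its winding along the boundary of the strip $a>a_0$, $0<\Theta<\pi$. The second component dominates near $\Theta=0$ and $\pi$, so possible jumps of $T$ do not matter, and $W$ depends only on the limits of $T$ \cite{WLM2}. By \eqref{ST}, $T<1/4\pi a$ tends to zero at large $a$. Therefore $W=0$ if $T\to0$ as $a\to a_0$, and $W=-1$ if $T\to\infty$.

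\begin{theorem}\label{T4}
Assume \eqref{Hf} and \eqref{HL}.

(i) If $a_0>0$, then $T=O(a-a_0)$ and $W=0$. This is the case for all sufficiently large $|Q|$.

(ii) Suppose that $R/f_R$ is bounded and that $F\cL_F/\cL\to\gamma<1$ as $F\to\infty$. Then $a_0=a_*=0$ for all sufficiently small $|Q|$. For any charge with $a_0=0$,
\begin{equation}
\lim_{a\to0}\frac{\ln T}{\ln a}=\frac34p_0^2-1,\qquad p_0=\max\Big(0,\frac{2\gamma-1}{1-\gamma}\Big).\label{exponent}
\end{equation}
For such a charge, $W=-1$ if $\gamma<\gamma_c$ and $W=0$ if $\gamma>\gamma_c$, where
\begin{equation}
\gamma_c=\frac{1+\sqrt3}4\approx0.683 .
\end{equation}
\end{theorem}

\noindent\textit{Proof of (i).} Suppose $\partial_a^+M(a)>0$ at some $a>0$, and take a reduced minimizer. Since $M(b)=M(a)$, it has $b=a$. By \eqref{shift},
\begin{equation}
(\rho-a)\,\sigma(\rho)\ge Z(\rho)\ge2M(\rho)-2M(a),\label{Zlow}
\end{equation}
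and near $a$ the right side is at least a positive multiple of $\rho-a$. Hence $\sigma_+>0$. Then $\psi_+<\psi_\infty$, by \eqref{CS} if $\psi_\infty=\infty$ and by Lemma \ref{L1} otherwise. Equation \eqref{Zlow} also gives $K_+>0$. Steps 1 and 3--6 now show that the minimizer is a BH.

By the definition of $a_0$, there are therefore points $a_n\le a_0$ with $a_n\to a_0$ and $\partial_a^+M(a_n)=0$. For $a$ slightly above $a_0$, Eq.~\eqref{onesided} and the concavity of $M-Ca^2$ give $2\pi aT\le2C(a-a_n)$. Letting $n\to\infty$ proves the estimate. The claim about large charge follows from Theorem \ref{T2}.

\medskip
\noindent\textit{Proof of (ii).} Here $\psi_\infty=\infty$. Write $K=1-v-\kappa$, with
\[
v=\tfrac12\rho^2e^{-2\psi}U,\qquad \kappa=\tfrac12\rho^2e^{-2\psi}\cL,\qquad \Gamma=F\cL_F/\cL .
\]
From $0\le U\le Rf_R$ and $U_\psi=Rf_R$ we get $v+|v_\psi|\le C\rho^2$. Also $\kappa_\psi=-2(1-\Gamma)\kappa$.

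\emph{Small charge.} Radii $\rho\ge|Q|$ are admissible. For $\rho<|Q|$ we have $F>2/Q^2$. If $|Q|$ is small, then $v$ and $v_\psi$ are small and $\Gamma$ is close to $\gamma$. Hence $K>0$ at large $\psi$, and $K_\psi=2(1-\Gamma)(1-v)-v_\psi>0$ at every zero of $K$. So $a_*=0$.

\emph{Bounds at a fixed radius.} Now fix any $Q$ with $a_0=0$. For $a\le\rho/2$, Eq.~\eqref{Zlow} gives $\rho\sigma(\rho)\ge2M(\rho)-2M(\rho/2)>0$. Thus $\sigma(\rho)$ is bounded below uniformly as $a\to0$. By \eqref{CS} and \eqref{tail}, $\psi(\rho)$ is uniformly bounded above, and so $\kappa(\rho)$ is uniformly bounded below.

\emph{The inner region.} Let $k(p)=p/[\frac43(1-\gamma)+p]$, an increasing function with values in $[0,1)$. Along a solution, the definition of $\kappa$ and Eq.~\eqref{eom2} give
\begin{align}
\rho\kappa'&=\big[2(1-\Gamma)p+2-4\Gamma\big]\kappa,\label{k1}\\
\rho Np'&=\big[\tfrac43(1-\Gamma)+p\big]\big[\kappa-k(p)+E\big].\label{k2}
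\end{align}
As $\rho\to0$ we have $\Gamma\to\gamma$ and $E\to0$, uniformly in $\psi\ge0$ and $p\ge0$. We claim that for every $\epsilon>0$ there is $\rho_\epsilon>0$, independent of $a$, such that
\begin{equation}
|p-p_0|<\epsilon\quad\text{for }a\le\rho<\rho_\epsilon .\label{claim}
\end{equation}

For the upper bound put $p_1=p_0+\epsilon$, $p_2=p_0+\epsilon/2$ and $3\delta=k(p_1)-k(p_2)$. Choose $\rho_0$ so that, for $\rho\le\rho_0$, we have $|E|<\delta$ and the bracket in \eqref{k1} exceeds some $c>0$ whenever $p\ge p_2$. Suppose $\rho_1\in[a,\rho_0)$ is the first radius with $p\ge p_1$. There $Np'\ge0$, because either $N=0$ or $p'\ge0$. So \eqref{k2} gives $\kappa(\rho_1)>k(p_2)+2\delta$.

As long as $p\ge p_2$, the function $\kappa$ grows at least like $\rho^c$. Consequently $p$ cannot return to $p_2$ before $\rho_0$, since \eqref{k2} would give $p'>0$ there. Hence $\kappa\ge2$ for $C_1\rho_1\le\rho\le\rho_0$, with $C_1$ independent of $a$. On that interval $\rho N'\le K\le-1$. Since $0\le N<1$, we must have $\rho_1\ge\rho_0/(eC_1)$.

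The lower bound is needed only for $0<\epsilon<p_0$. Put $p_1=p_0-\epsilon$, $p_2=p_0-\epsilon/2$ and $3\delta=k(p_2)-k(p_1)$. Choose $\rho_0$ so that, for $\rho\le\rho_0$, we have $|E|<\delta$ and the bracket in \eqref{k1} is below some $-c<0$ whenever $p\le p_2$. At the first radius $\rho_1<\rho_0$ with $p\le p_1$ we have $Np'\le0$, so $\kappa(\rho_1)<k(p_2)-2\delta$. From there $\kappa$ decreases and $p$ cannot rise to $p_2$. Thus $\kappa(\rho_0)\le(\rho_1/\rho_0)^c$. The uniform lower bound on $\kappa(\rho_0)$ now bounds $\rho_1$ from below. This proves \eqref{claim}.

\emph{The temperature.} At the horizon \eqref{k2} gives $\kappa_+=k(p_+)-E$, so $K_+\to1-k(p_0)>0$ as $a\to0$. Moreover,
\[
\ln\sigma_+=\ln\sigma(\rho_\epsilon)-\frac34\int_a^{\rho_\epsilon}p^2\,\frac{d\rho}\rho ,
\]
and the first term is bounded. Hence $\ln\sigma_+/\ln a\to\frac34p_0^2$, and \eqref{ST} gives \eqref{exponent}. The exponent changes sign at $p_0=2/\sqrt3$, that is, at $\gamma=\gamma_c$. \done

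This change in the limiting temperature resembles the one found for dilatonic BHs when the dilaton coupling is varied \cite{GM}.

\subsection{Example A: Born--Infeld electrodynamics}

Take
\begin{equation}
f=R+\alpha R^2,\qquad\cL=4B_0^2\Big(\sqrt{1+F/2B_0^2}-1\Big),\qquad\lambda=4\alpha B_0^2>0,
\end{equation}
so that $\gamma=1/2$. With $\chi=e^{-\psi}$,
\begin{equation}
K=1-\frac{\rho^2(1-\chi)^2}{8\alpha}-2B_0\chi\Big(\sqrt{Q^2+B_0^2\rho^4\chi^2}-B_0\rho^2\chi\Big).
\end{equation}
In GR, where $\chi=1$, this increases with $\rho$ from the value $1-2B_0|Q|$. So GR has $W=-1$ for $2B_0|Q|<1$, and an extremal end with $W=0$ for $2B_0|Q|>1$.

Put $c=\sqrt{1+F/2B_0^2}$, $s=\sqrt{c^2-1}$ and $j=(c-1)^2/c$. The equation $K_\psi=0$ says $R=4B_0^2j$. The equation $K=0$ says $r^2(\alpha R^2+\cL)=2(1+2\alpha R)$, where $r^2=|Q|/B_0s$. Together they require
\begin{equation}
2B_0|Q|=\frac{s\,(1+2\lambda j)}{c-1+\lambda j^2}.\label{BIext}
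\end{equation}
Let $q(\lambda)$ be the infimum of the right side over $c>1$. That side exceeds $1$ because $s>c-1>j$. It diverges as $c\to1$ and tends to $2$ as $c\to\infty$. Thus $1<q(\lambda)\le2$.

Let $2B_0|Q|<q(\lambda)$. Then $K(\rho,\cdot)$ has no multiple zero, so a radius can fail to be admissible only if $\max_{0\le\chi\le1}K\le0$. This maximum is continuous in $\rho$ and positive at large $\rho$, so it would vanish at some radius. There it cannot be attained in $0<\chi<1$, which would give a multiple zero, nor at $\chi=1$, by \eqref{P2}. At $\chi=0$ it would require $\rho^2=8\alpha$. But then $K=2(1-B_0|Q|)\chi+O(\chi^2)$ is positive for small $\chi$. Therefore $a_*=0$: BHs exist for every entropy, and $W=-1$.

For $\lambda\ge5/8$ one has $q=2$. Indeed, the right side of \eqref{BIext} exceeds $2$ when
\[
s-2(c-1)+2\lambda j(s-j)>0 .
\]
For $c<5/3$ this holds because $s>2(c-1)$. For $c\ge5/3$ it holds because $s>c-1/c$ gives $s-2(c-1)>-j$ and $s-j>4/5$.

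So every $\alpha>0$ enlarges the range of charges with $W=-1$, and $\lambda\ge5/8$ at least doubles it. Duality rotations of the full Born--Infeld theory preserve the energy-momentum tensor \cite{GR}. The same solutions and topological numbers therefore describe dyons, with $Q^2=Q_e^2+Q_m^2$.

\subsection{Example B: power-law growth}

Take the same $f$, together with
\begin{equation}
\cL=\frac{F_0}\gamma\Big[\Big(1+\frac F{F_0}\Big)^\gamma-1\Big],\qquad F_0>0,\quad\frac12<\gamma<1 .
\end{equation}
This is the magnetic sector of a known causal family \cite{RT,GFV}. Here $K(\rho,0)\to-\infty$ as $\rho\to0$. In GR every charge therefore has an extremal BH of positive area, and $W=0$.

For any $\alpha>0$ and sufficiently small charge, Theorem \ref{T4} shows that the branch continues to zero entropy. Its topological number becomes $-1$ for $1/2<\gamma<\gamma_c$ and remains $0$ for $\gamma>\gamma_c$.

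\section{Conclusion and discussions}
\label{s6}

We have constructed asymptotically flat BHs with nonconstant Ricci scalar in every theory satisfying \eqref{Hf} and \eqref{HL}. The method needs no ansatz for $f_R(r)$ and does not adapt the Lagrangians to the solution, so mass and charge are independent parameters of a single theory. The BHs exist for all entropies above $\pi a_*^2$, and this range is exact at large charge. They are lighter than the GR solutions of equal entropy and charge, have no growing spherical modes, and obey the first law.

Their topological number is not always $-1$. It is $0$ at large charge. At small charge, for bounded $R/f_R$, it is decided by the strong-field exponent of $\cL$, and the critical exponent moves from $1/2$ in GR to $(1+\sqrt3)/4$.

Several questions remain. Our solutions are defined by a minimum principle and are not given in closed form. We have not proved uniqueness, so $W$ refers to the mass-minimizing branch. We have also not treated the borderline $\gamma=\gamma_c$, nonspherical perturbations, the BH interior, or theories with $f_{RR}<0$ such as the logarithmic model of \cite{SY}.

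\end{document}
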